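# Textured Quantum Hall Edges beyond Hartree-Fock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, for two kinds of confinement, that the edge of a quantum Hall ferromagnet gains energy by reversing spins before it can do so in any spin-polarized state, however correlated. The main tool is an operator inequality that bounds the interacting Hamiltonian below by a one-body Hamiltonian and is saturated by the sharp edge. For Coulomb electrons at $\nu=1$ with the background set back by $d$, a texture lies below all polarized states when $\frac12\sqrt{\pi/2}<d/\ell\le 3/4$. For smooth confinement we find the exact polarized threshold in every Landau level. We also show that the depolarized edge has additional gapless excitations.

---

A quantum Hall ferromagnet can move charge by twisting its spins [1]. Karlhede, Kivelson, Lejnell and Sondhi [2] proposed that the $\nu=1$ edge responds to softer confinement in this way, before it undergoes the polarized reconstruction of Refs. [3]. Their Hartree-Fock calculation gave this order of events for $\tilde g<0.082$, where $\tilde g$ is the Zeeman energy in units of $e^2/\epsilon\ell$.

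Such a conclusion depends on which polarized states are considered, and better ones have since been found. A charge density wave [4] reduces the range to $\tilde g<0.008$. Time-dependent Hartree-Fock theory [5] gives $\tilde g<0.012$ for a step-like potential [6]. Fractional side strips can in turn beat the integer reconstruction [7]. Exact diagonalization supports texturing, but only for small droplets [8]. To show that spins reverse first on a long edge, one needs a *lower* bound on the energy of all polarized states. To our knowledge none has been available.

We supply such a bound and draw three conclusions.

*(i)* For a Coulomb $\nu=1$ edge with a set-back background, the sharp edge is the exact polarized ground state for all $d\le 0.75\,\ell$. At small $\tilde g$ a texture has lower energy once $d>0.627\,\ell$.

*(ii)* For smooth confinement, polarized reconstruction begins exactly when the potential drop reaches half the exchange gap. For Coulomb electrons at $\nu=1$, spin reversal comes first for all $\tilde g<0.039$. At small $\tilde g$ it also comes first at $\nu=3$ if the layer has a modest thickness.

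*(iii)* The depolarized edge has gapless excitations at nonzero wavevectors of both signs. The sharp edge has none.

**Edge Hamiltonian and Polarized Stability:** We set $\ell=e^2/\epsilon\ell=1$ and keep one Landau level $n$. Lower levels are filled and inert, so $\nu=2n+1$. The edge runs along $y$ with period $L$. The orbitals are $L^{-1/2}e^{ipy}h_n(x-p)$, with $h_n$ a Hermite function, $p\in\eta(\mathbb Z+\frac12)$ and $\eta=2\pi/L$.

The sharp edge $|\Omega\rangle$ fills the up-spin orbitals with $p<0$. Let $\delta n_{p\sigma}$ be the occupation relative to $\Omega$, and let $\delta n_p=\sum_\sigma\delta n_{p\sigma}$. We consider all superpositions of determinants that differ from $\Omega$ in finitely many orbitals and have $\sum_p\delta n_p=0$. A state is *polarized* if $N_\downarrow=0$.

The interaction is $V(r)=\int d\mu(a)\,e^{-r^2/2a}$, summed over periodic images. Here $\mu\ge0$ has weight at arbitrarily small $a$, and the Fourier transform obeys $V_Q\le{\rm const}/Q$. Examples are $1/r$, its gate-screened form, and $1/\sqrt{r^2+t^2}$. With $\tilde V(Q)=V_Q\,L_n(Q^2/2)^2e^{-Q^2/2}$, the direct and exchange integrals are

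$$V^H_{pp'}=\eta\!\int\!\frac{dq}{(2\pi)^2}\tilde V(q,0)e^{iq(p-p')},\qquad V^F_{pp'}=\eta\!\int\!\frac{dq}{(2\pi)^2}\tilde V(q,p-p').$$

For Coulomb forces the $q_y=0$ integrals contain a divergent constant, which drops out at fixed charge. Two energies will recur:

$$E_h=\frac12\int\!\frac{d^2Q}{(2\pi)^2}\tilde V,\qquad E_s=\frac14\int\!\frac{d^2Q}{(2\pi)^2}Q^2\tilde V=4\pi\rho^s .$$

The first is half the exchange gap and the second is the classical skyrmion energy [1]. For $1/r$ and $n=0$, $E_h=2E_s=\frac12\sqrt{\pi/2}$.

The Hamiltonian is $H=\hat V+\sum_pU_pn_p+\tilde gN_\downarrow-E_\Omega$, so that $H|\Omega\rangle=0$. The confinement $U$ enters only through the electrostatic potential of the sharp edge,

$$\phi_p=U_p+\sum_{p'<0}V^H_{pp'} .$$

To define the infinite sums, keep the orbitals $|p|<\Lambda$ and let $\Lambda\to\infty$ at fixed $\phi$. We assume that $\phi$ is bounded and Lipschitz, with $\phi(0)=0$. Below, $c$ and $C$ denote positive constants independent of $L$.

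*Lemma 1.* Let $W(\mathbf r,\mathbf r')$ be a symmetric pair potential, invariant under translations along $y$ and under inversion, and dominated by an integrable function of $\mathbf r-\mathbf r'$. Suppose that $W\ge0$ pointwise and that $V-W$ is a positive semidefinite kernel. Then

$$H\ \ge\ \sum_p(\phi_p+\Gamma_p)\,\delta n_{p\uparrow}+(\tilde g-C_0)N_\downarrow , \tag{1}$$

where $C_0=\sup|\phi|+2\sup_p\sum_{p'}W^H_{pp'}$, the function $\Gamma$ is odd, and

$$\Gamma_p={\sum_{-p\le p'\le p}}'\,W^F_{pp'}-{\sum_{-p\le p'<0}}'\,W^H_{pp'}\qquad(p>0). \tag{2}$$

A prime gives weight $\frac12$ to the endpoints $p'=\pm p$.

Splitting a potential into positive and positive-definite parts is a classical device [9]. The squares used below are the standard two-particle positivity conditions, which have been applied numerically to bulk quantum Hall states [10]. The new step is to arrange that every square annihilates $\Omega$.

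*Proof.* First consider $Y=V-W=\sum_ue^{iu(y-y')}Y_u(x,x')$. Each $Y_u$ is positive semidefinite. Let $\rho_u(x)=\int dy\,e^{-iuy}\rho(\mathbf r)$, where $\rho$ is the projected density. In the normal-ordered operator $\hat Y$ the terms $u$ and $-u$ are equal. Combining them and undoing the normal ordering gives

$$\hat Y=\sum_{u>0}\iint Y_u(x,x')\,\rho_u(x)^\dagger\rho_u(x')+\frac12\sum_{pp'}Y^H_{pp'}n_pn_{p'}-\sum_pn_p{\sum_{p'\le p}}'\,Y^F_{pp'} . \tag{3}$$

For $u>0$, $\rho_u$ moves an electron inward without changing its spin, so $\rho_u|\Omega\rangle=0$. The first term of (3) is therefore nonnegative and vanishes on $\Omega$. The same holds for the part of the second term that is quadratic in $\delta n$. Hence

$$\hat Y-\langle\hat Y\rangle_\Omega\ge\sum_p\delta n_p\Big[\sum_{p'<0}Y^H_{pp'}-{\sum_{p'\le p}}'\,Y^F_{pp'}\Big]. \tag{4}$$

Next consider $\hat W$. Its terms involving down spins are nonnegative and vanish on $\Omega$, so we discard them. On two up-spin electrons, $W$ is a nonnegative operator that conserves $P=p+p'$. Thus $\hat W_{\uparrow\uparrow}=\sum_{P,\alpha}B^\dagger_{P\alpha}B_{P\alpha}$, with

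$$B_{P\alpha}=\sum_{p>p',\ p+p'=P}\beta^\alpha_{pp'}\,c_{p'\uparrow}c_{p\uparrow},\qquad\sum_\alpha|\beta^\alpha_{pp'}|^2=W^H_{pp'}-W^F_{pp'} .$$

Distinct pairs with the same $P$ share no orbital. It follows that

$$B^\dagger B=BB^\dagger+\sum|\beta_{pp'}|^2\,(n_{p\uparrow}+n_{p'\uparrow}-1).$$

If $P\ge0$, every pair contains an orbital that is empty in $\Omega$, so $B|\Omega\rangle=0$. If $P\le0$, every pair contains a filled orbital, so $B^\dagger|\Omega\rangle=0$. Use the left side of the identity for $P>0$, the right side for $P<0$, and their average for $P=0$. Dropping the squares gives

$$\hat W-\langle\hat W\rangle_\Omega\ge\sum_p\delta n_{p\uparrow}{\sum_{p'\le-p}}'\,(W^H_{pp'}-W^F_{pp'}). \tag{5}$$

Now add (4), (5) and the one-body terms. The sum $\sum'_{p'\le p}V^F_{pp'}$ is independent of $p$ and drops out at fixed charge. Apart from the Zeeman term, both spins acquire the coefficient

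$$\phi_p-\sum_{p'<0}W^H_{pp'}+{\sum_{p'\le p}}'\,W^F_{pp'} .$$

This is at least $-C_0$, because $W\ge0$ implies $|W^F_{pp'}|\le W^H_{pp'}$. For up spins, (5) turns it into $\phi_p+\Gamma_p$. Inversion symmetry makes $\Gamma$ odd. ∎

For the potentials used below, (2) is a Riemann sum that differs from its limit $\Gamma(p)$ by $O(\eta)\min(|p|,1)$. If $W$ is translation invariant, write $W^{H,F}_{pp'}=\eta\,w_{H,F}(p-p')$. Then

$$\Gamma(p)=\int_0^{2p}w_F(u)\,du-\int_p^{2p}w_H(u)\,du . \tag{6}$$

By the Pauli principle, $\delta n_{p\uparrow}$ is either zero or has the sign of $p$. We therefore have a stability criterion. If

$${\rm sgn}(p)\,[\phi(p)+\Gamma(p)]\ge c\min(|p|,1)\quad\text{for all }p, \tag{7}$$

then for all large $L$ the sharp edge is the unique lowest polarized state, and $H\ge(\tilde g-C_0)N_\downarrow$.

Taking $Y=V$ in (3) also gives an exact form of the Hamiltonian:

$$H=\eta\sum_{u>0}\int\!\frac{dq}{(2\pi)^2}\tilde V(q,u)\,\bar\rho_{qu}^\dagger\bar\rho_{qu}+\frac12\sum_{pp'}V^H_{pp'}\delta n_p\delta n_{p'}+\sum_p\phi_p\delta n_p+\tilde gN_\downarrow , \tag{8}$$

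where $\bar\rho_{qu}=\sum_{p\sigma}e^{-iqp}c^\dagger_{p-u,\sigma}c_{p\sigma}$. The first two terms are nonnegative.

**Edge Textures:** For upper bounds we use the textured determinant of Ref. [2], with a particular profile:

$$|k,p_0\rangle=\prod_{p<0}\big(\cos\theta_p\,c^\dagger_{p\uparrow}+\sin\theta_p\,c^\dagger_{p+k\downarrow}\big)|0\rangle,\qquad\tan\theta_p=e^{k(p-p_0)},\quad 0<k<1 .$$

We round $k$ to a multiple of $\eta$ and cut $\theta$ off smoothly far inside the bulk. Both changes have an arbitrarily small effect on the energy per length. Put $s(p)=\sin^2\theta_p$, $s_0=s(0)$ and $m=\int_{-\infty}^0s\,dp$.

*Lemma 2.* In this state,

$$\limsup_{L\to\infty}\frac{2\pi\langle H\rangle}{L}\le k\int_{-\infty}^0[E_s-\phi(p)]\,s'(p)\,dp+\tilde gm+Ck^2s_0\ln\Big(2+\frac m{s_0}\Big). \tag{9}$$

At small amplitude, (9) reproduces the long-wavelength softening of the edge spin wave found in Ref. [5].

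*Proof.* We bound the terms of (8) in turn, in units of $L/2\pi$.

The operator $\bar\rho_{qu}$ maps the occupied spinor $p$ into the two-dimensional space containing the occupied spinor $p-u$. Only the orthogonal component survives, so

$$\langle\bar\rho^\dagger_{qu}\bar\rho_{qu}\rangle=\sum_{p<0}\Big[\sin^2(\theta_p-\theta_{p-u})+\tfrac12\sin2\theta_p\sin2\theta_{p-u}\,(1-\cos qk)\Big].$$

By the Cauchy-Schwarz inequality, the limit of this sum is at most $\int_{-\infty}^0[u^2\theta'^2+q^2k^2s(1-s)]\,dp$. Integration against $\tilde V/(2\pi)^2$ over $u>0$ replaces each of $u^2$ and $q^2$ by $E_s$. Our profile has $\theta'^2=k^2s(1-s)=ks'/2$, so the first term of (8) is at most $kE_ss_0$.

The mean of $\delta n$ has Fourier transform $(e^{-iqk}-1)\hat s(q)$, with $s$ extended by zero to $p>0$. Its modulus is at most $k\min(m|q|,2s_0)$. Since $\tilde V(q,0)\le Ce^{-q^2/4}/|q|$, the second term of (8) is at most $Ck^2s_0^2\ln(2+m/s_0)$. Fluctuations of $\delta n$ add only $O(1)$ to the total energy.

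The third term is $\int_{-\infty}^0[\phi(p+k)-\phi(p)]s\,dp$. Integration by parts turns it into $-k\int\phi s'\,dp+O(k^2s_0)$. The last term is $\tilde gm$. ∎

**Holes and Small Skyrmions:** At larger $\tilde g$ a localized texture does better. We use the bound state of two holes and one reversed spin, whose binding energy is known numerically to be $0.0545$ [11]. An explicit bound follows from the oscillator variables of Ref. [12].

*Lemma 3.* For $V=1/r$ and $n=0$, two up-spin holes and one down-spin electron have a state with interaction energy $E_3<-2E_h-0.039$.

*Proof.* Let $\mathbf R_1,\mathbf R_2$ be the guiding centers of the holes and $\mathbf R_3$ that of the electron. The variables

$$\boldsymbol\xi=(\mathbf R_1-\mathbf R_2)/\sqrt2,\qquad\boldsymbol\zeta=\sqrt2\,[\mathbf R_3-(\mathbf R_1+\mathbf R_2)/2]$$

are commuting oscillators of opposite chirality. The interaction is

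$$\int\!\frac{d^2Q}{(2\pi)^2}\tilde V\Big[e^{i\sqrt2\,\mathbf Q\cdot\boldsymbol\xi}-\sum_\pm e^{i\mathbf Q\cdot(\boldsymbol\zeta\pm\boldsymbol\xi)/\sqrt2}\Big].$$

Antisymmetry requires an odd number of $\xi$ quanta. We keep the number states $|1,0\rangle$ and $|3,2\rangle$. The repulsion is diagonal, with pseudopotentials $\sqrt\pi/4$ and $5\sqrt\pi/32$.

Put $\kappa=Q^2/4$. The two diagonal elements and the off-diagonal element of the attraction are, up to a phase in the last,

$$-2\int_0^\infty\!dQ\,e^{-3\kappa}\Big\{L_1(\kappa),\ L_3(\kappa)L_2(\kappa),\ \frac{\kappa^2(3-\kappa)}{\sqrt{12}}\Big\}=-2\sqrt{\frac\pi3}\,\Big\{\frac56,\ \frac{6085}{10368},\ \frac{13}{72\sqrt{12}}\Big\}.$$

The matrix thus has diagonal entries $-1.2624$ and $-0.9242$ and off-diagonal modulus $0.1067$. Its lower eigenvalue is below $-1.293$, while $2E_h=1.2533$. ∎

**Results:** We begin with a standard model of a modulation-doped sample [8,13]. A neutralizing charge of density $1/2\pi$ fills the half-plane $x<0$ at height $d$ above the electrons. Adding the fields of the two charge sheets and averaging over an orbital gives $\phi=-F_d$, where

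$$F_d(p)=\frac1\pi\int_0^\infty\frac{dq}{q^2}\,\sin(qp)\,\big(e^{-q^2/2}-e^{-q^2/4-qd}\big). \tag{10}$$

For $p\to+\infty$, $F_d=d/2+O(1/p)$. The finite-$L$ correction is $O(\eta^2)\min(|p|,1)$ and does not affect (7).

*Theorem 1.* Let $\nu=1$, $V=1/r$ and $d_t=\frac12\sqrt{\pi/2}$. The following hold for all sufficiently large $L$.

(a) If $0\le d\le3/4$, the sharp edge is the unique lowest polarized state. For $\tilde g>C_0$ it is the unique ground state.

(b) If $d>d_t$, there are $g_0,e_0>0$, depending only on $d$, such that for $\tilde g<g_0$ a texture has energy below $-e_0L$.

(c) If $d_t<d\le3/4$ and $\tilde g<g_0$, this texture lies below every polarized state. Every state with energy below $-e_0L$ has $\langle N_\downarrow\rangle\ge e_0L/C_0$.

The value $d_t$ agrees with the spin-wave estimate of Refs. [5,6]. Parts (a) and (c) are the new statements.

*Proof.* (a) Choose $W=\sqrt{2e}\,e^{-r^2}$. Its transform $2\pi\sqrt{e/2}\,e^{-Q^2/4}$ never exceeds $2\pi/Q$, so Lemma 1 applies. Put $z=p\sqrt{2/3}$ and $\mathcal N(z)=\frac12{\rm erf}(z/\sqrt2)$. Equation (6) gives

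$$\Gamma=\sqrt{e/2}\,\big[\tfrac23\mathcal N(3z)-\mathcal N(2z)+\mathcal N(z)\big]. \tag{11}$$

With $\omega=e^{-z^2/2}$, the derivatives $\Gamma'$ and $-\Gamma''$ are positive multiples of $1-2\omega^3+2\omega^8$ and $1-8\omega^3+18\omega^8$. The first expression is smallest at $\omega^5=3/8$, where it exceeds $0.3$. The second is positive when $\omega^5>4/9$. Thus $\Gamma$ is increasing, and it is concave for $0\le z\le\frac12$.

We need two upper bounds on $F_d$ for $p>0$. From (10), $\pi\,\partial_dF_d$ is the average of $\arctan[(p+\xi)/d]$ over a centered Gaussian $\xi$. The arctangent is odd and increasing, and concave on the positive axis. The average therefore lies between $0$ and $\arctan(p/d)$. Moreover,

$$\pi F_0=-\int_{1/4}^{1/2}dv\int_0^\infty dq\,\sin(qp)\,e^{-vq^2}\le0 .$$

This gives the first bound,

$$F_d(p)\le F_{3/4}(p)\le\frac1\pi\int_0^{3/4}\arctan\frac pv\,dv . \tag{12}$$

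The right side is increasing. It is below $0.346$ at $p=3$, where $z=\sqrt6$, and it tends to $3/8$.

For the second bound, note that $f(q)=e^{-q^2/2}-e^{-q^2/4-3q/4}$ is positive for $0<q<3$ and negative beyond. Using $0\le\sin x-x+x^3/6\le x^5/120$ for $x\ge0$, we get $\pi F_{3/4}\le M_0p-M_1p^3/6+M_2p^5/120$, where

$$M_0=\int_0^\infty\!\frac fq\,dq=\sqrt\pi\int_0^{3/4}\!e^{v^2}{\rm erfc}\,v\,dv-\tfrac12\ln2=0.5945,$$

$$M_1=\int_0^\infty\!qf\,dq=\tfrac32\sqrt\pi\,e^{9/16}\,{\rm erfc}\tfrac34-1=0.3478,$$

$$M_2=\int_0^3\!q^3f\,dq=\tfrac{99}8\sqrt\pi\,e^{9/16}\big({\rm erfc}\tfrac34-{\rm erfc}\tfrac94\big)-\tfrac{21}2\big(1-e^{-9/2}\big)=0.6796 .$$

Therefore

$$F_d\le0.232\,z-0.0338\,z^3+0.005\,z^5 . \tag{13}$$

This polynomial is increasing, since its derivative has negative discriminant in $z^2$.

The table lists (11) rounded down and the bounds on $F_d$ rounded up. It uses (13) for $z\le1.9$ and (12) in the last two columns.

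| $z$ | 0.5 | 0.7 | 0.85 | 1 | 1.15 | 1.3 | 1.5 | 1.75 | 1.9 | $\sqrt6$ | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Gamma\ge$ | .161 | .186 | .205 | .229 | .255 | .281 | .312 | .342 | .355 | .380 | |
| $F_d\le$ | | .152 | .179 | .204 | .226 | .246 | .272 | .307 | .333 | .346 | .375 |

Each entry for $\Gamma$ exceeds the entry for $F_d$ in the next column. By monotonicity, $\Gamma-F_d\ge0.001$ for all $z\ge\frac12$. For $z\le\frac12$, concavity gives $\Gamma\ge0.32z$, while $F_d\le0.232z$. Both functions are odd, so (7) holds.

(b) Take $p_0=0$ in (9), so that $s_0=\frac12$ and $m=\ln2/(2k)$. As $k\to0$, the weight $s'$ spreads into the bulk, where $\phi\to d/2$. The bound becomes $\frac k2(E_s-\frac d2)+o(k)+\tilde gm$. If $d>2E_s=d_t$, we make it negative by choosing first $k$ and then $\tilde g$ small.

(c) This follows from (a), (b) and $H\ge-C_0N_\downarrow$. ∎

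We turn to smooth confinement of arbitrary shape, $\phi(p)=\lambda\Phi(p/b)$. Here $\Phi$ is bounded and Lipschitz with $\Phi(0)=0$. Set

$$A=\sup_{x<0}\Phi>0,\qquad A'=\max\big\{A,\ \sup_{x>0}(-\Phi)\big\}.$$

By (8), $H\ge0$ at $\lambda=0$, which is the ideal edge of Ref. [5]. Since $H$ is affine in $\lambda$, the values $\lambda\ge0$ for which $\Omega$ is a ground state for all large $L$ form an interval. Call its endpoint $\lambda_c(b,\tilde g)$. Let $\lambda_p(b)$ be the corresponding endpoint when only polarized states are allowed. Spin reversal preempts every polarized reconstruction exactly when $\lambda_c<\lambda_p$.

*Theorem 2.* For every Landau level and every interaction in our class, $\lambda_c>0$ if $\tilde g>0$, and

$$\lim_{b\to\infty}\lambda_p=\frac{E_h}{A'},\qquad\limsup_{b\to\infty}\ \lim_{\tilde g\to0}\lambda_c\le\frac{E_s}A . \tag{14}$$

For $V=1/r$ at $\nu=1$ and any fixed $\tilde g$,

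$$\limsup_{b\to\infty}\lambda_c\le\frac{E_h-0.039+\tilde g}A . \tag{15}$$

*Proof.* We first bound $\lambda_p$ from below. This needs one potential to protect the edge and another to protect the region far from it.

For a contact potential, $w_H=w_F\propto\int h_n(x)^2h_n(x-u)^2dx>0$. Equation (6) then gives $\Gamma=\int_0^pw_F\ge c\min(p,1)$. Let $W_0$ be the part of $V$ with $a<a_0$. As $a_0\to0$, its normalized kernels converge to the contact kernels, uniformly and in $L^1$. So $\Gamma[W_0]\ge c_0\min(p,1)$ for some small $a_0$ and $c_0>0$. Applying Lemma 1 to a small multiple of $W_0$, with $\lambda$ smaller still, gives (7) and $C_0<\tilde g$. This proves $\lambda_c>0$.

Now let $\lambda A'<E_h$. Let $w_1$ be the part of $V$ with $a$ in a compact subinterval of $(0,\infty)$. Choose the interval and $\tau\in(0,1)$ so that $(1-\tau)E_h[w_1]>\lambda A'$. Let $\chi(x)$ equal $1$ for $|x|\le R$, vanish for $|x|\ge2R$, and be linear in between. Put

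$$W_1=[1-\chi(x)\chi(x')]\,w_1(\mathbf r-\mathbf r').$$

Then $W_1\ge0$, and $V-W_1=(V-w_1)+\chi w_1\chi$ is positive semidefinite.

The integrands of $W^{H}_{1,pp'}$ and $W^{F}_{1,pp'}$ have Gaussian decay in $x-p$, $x'-p$ and $p'-p$. Since $|\chi'|\le1/R$, replacing $\chi(x)\chi(x')$ by $\chi(p)^2$ in (2) gives

$$\Gamma[W_1](p)=[1-\chi(p)^2]\,\Gamma[w_1](p)+O(R^{-1})\min(p,1).$$

The first term vanishes for $p\le R$, and $\Gamma[w_1](p)\to E_h[w_1]$ as $p\to\infty$ by (6). Take $W=\tau W_0+(1-\tau)W_1$ with $R$ large. Then $\Gamma\ge\frac12\tau c_0\min(p,1)$ for all $p>0$, and $\Gamma\ge\lambda A'+c$ for $p\ge2R$. On $|p|\le2R$ we have $|\phi|\le C|p|/b$. Hence (7) holds for large $b$, and $\liminf\lambda_p\ge E_h/A'$.

For the upper bounds, Wick-order $H$ with respect to $\Omega$. The up-spin one-body energy is $\phi_p-\sum_{p'<0}V^F_{pp'}$. It tends to $\phi-2E_h$ deep inside, $-E_h$ at the edge, and $\phi$ far outside. The down-spin energy is $\phi+\tilde g$. An electron or hole in an orbital $p=\pm\eta/2$ is spread along the edge, so its interaction with finitely many other excitations vanishes as $L\to\infty$.

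Take $L\to\infty$ and then $b\to\infty$. Moving an electron from $bx_0<0$ to the edge costs $E_h-\lambda\Phi(x_0)$. Moving one from the edge to $bx_0>0$ costs $E_h+\lambda\Phi(x_0)$. This proves the first limit in (14).

For the second, use (9) with $p_0=bx_0<0$ and $k=b^{-1/2}$. The weight $s'$ is concentrated within $O(\sqrt b)$ of $p_0$, and $m=O(b)$. The bound becomes $k[E_s-\lambda\Phi(x_0)+o(1)]+\tilde gm$. If $\lambda A>E_s$, it is negative for suitable $x_0$, large $b$ and small $\tilde g$.

For (15), approximate the state of Lemma 3 by a smooth wavefunction compactly supported in the three orbital indices. Place it at $bx_0<0$ and put the remaining electron at the edge. The energy tends to

$$3E_h+E_3+\tilde g-\lambda\Phi(x_0)<E_h-0.039+\tilde g-\lambda\Phi(x_0).\qquad∎$$

Suppose $A'=A$, which holds for every odd profile. For Coulomb electrons at $\nu=1$, Theorem 2 then gives $\lambda_c<\lambda_p$ at large $b$ for every $\tilde g<0.039$. As $\tilde g\to0$, spin reversal needs asymptotically at most half the potential drop that polarized reconstruction needs.

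More generally, spins reverse first at small $\tilde g$ whenever $E_s<E_h$. In the lowest level this holds for our whole class of interactions, because each Gaussian has $E_s/E_h=1/(1+a)$.

At $\nu=3$, model the layer thickness by $V=1/\sqrt{r^2+t^2}$. Then

$$2(E_h-E_s)=J(t)=\int_0^\infty(1-Q^2/2)^3\,e^{-Q^2/2-Qt}\,dQ .$$

One finds $J(0)=-\frac18\sqrt{\pi/2}$, $J'(0)=2$ and $J''(0)=-\frac{43}8\sqrt{\pi/2}$. The positive part of the integrand of $J''(0)$ contributes less than $0.15$, so $J''(t)>-7$ for all $t\ge0$. Hence $J(0.1)>-0.157+0.2-0.035>0$. The integrand changes sign only at $Q=\sqrt2$, so $e^{\sqrt2t}J(t)$ is increasing.

Thus for every $t\ge0.1$, a sufficiently smooth $\nu=3$ edge reverses spins first at small $\tilde g$. The restriction to the lowest level suggested in Ref. [2] does not survive finite thickness. The corresponding effect for bulk skyrmions is known [14].

**Edge Dynamics:** Reference [2] anticipated an extra gapless mode from the broken symmetry of the mean-field state. We obtain gapless excitations without assuming any order, by the twist argument of Refs. [15].

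Let $\mathcal P=\sum_pp\,\delta n_p$ be the momentum. In polarized states $\mathcal P=\sum_p|p|\,|\delta n_p|\ge0$, so (1) and (7) give $H\ge c\min(\mathcal P,1)$. At fixed charge and spin, the sharp edge therefore has no excitations of negative momentum and no gapless ones at nonzero momentum.

Now take the model of Theorem 1(c) with $\tilde g>0$. To keep electrons from escaping, add a smooth barrier that rises from $0$ at $p=1$ to $1$ for $p\ge2$. The barrier only strengthens (7) and does not change the energy of the texture.

*Theorem 3.* The ground-state energy $E_0$ is finite. Let $\Psi$ have definite momentum, $N_\downarrow=M$, and energy at most $E_0+1/L$. Then $c\le M/L\le C$. Moreover, there are states of the same charge and spin, with momenta shifted by $+2\pi M/L$ and by $-2\pi M/L$, whose energies are at most $E_0+C/L$.

*Proof.* Write the potential as $d/2+\psi+\psi_+$. Here $\psi_+\ge0$ is supported in $p>0$, and $\psi$ is square integrable and of bounded variation. The term $\psi_+$ only raises the energy.

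Split $\psi$ into a smoothed part with Fourier support in $|q|\le1$ and an integrable remainder. The remainder contributes at least $-CL$, because $|\delta n_p|\le2$. Completing the square against the second term of (8) bounds the smoothed part by $-CL$ as well. Hence $H\ge-CL+\tilde gN_\downarrow$. Together with Theorem 1(c), this gives the bounds on $M$.

Let $T$ shift every down-spin orbital from $p$ to $p+\eta$. It changes the momentum by $\eta M$ and translates $\rho_\downarrow(\mathbf r)$ by $\eta$ along $x$. The only terms of $H$ that it affects are $\sum_p\phi_pn_{p\downarrow}$ and $\int\rho_\downarrow\,\mathcal U$, where

$$\mathcal U=V*(\rho_\uparrow-\langle\rho_\uparrow\rangle_\Omega).$$

In one Landau level, $\rho_\uparrow(\mathbf r)$ and its $x$ derivatives are bounded operators. Also, $V$ is the sum of an integrable function and one with integrable second derivatives. So $\|\partial_x^2\mathcal U\|\le C$.

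Since $\phi''$ is bounded and $\mathcal U$ commutes with $\rho_\downarrow\ge0$,

$$T^\dagger HT+THT^\dagger-2H\le C\eta^2N_\downarrow .$$

The energies of $T\Psi$ and $T^\dagger\Psi$ therefore sum to at most $2E_0+C/L$. Each is at least $E_0$, which proves the claim. ∎

**Experimental Consequences:** The range $\tilde g<0.039$ contains the GaAs range $0.005<\tilde g<0.02$ quoted in Ref. [2]. Within the projected Coulomb model, a sufficiently smooth $\nu=1$ edge with $A'=A$ must therefore reverse spins at its first reconstruction, whatever correlations the polarized states develop. At very small $\tilde g$, the contrast between $\nu=1$ and $\nu=3$ is not a reliable signature of texturing in wells of finite thickness.

Several questions remain open. We have not located the spin threshold exactly or computed the constant $g_0$ of Theorem 1. We have not shown that the depolarized ground state has the spiral correlations of the trial state. Finally, our results do not cover fractional fillings or the in-plane ramp of Ref. [2], for which the two mean-field thresholds differ by only a few percent.
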